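\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{mclaim}[claim]{Main Claim}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{context}[theorem]{Context}
\newtheorem{tcontext}[theorem]{Temporary Context}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bV}{{\bf V}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\forces}{\Vdash}
\newcommand{\rest}{{\restriction}}
\newcommand{\Dom}{{\rm Dom}}

\title[Iterating properness over semi diamonds]{A short proof of the
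iteration theorem for properness over semi diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ros{\l}anowski and Shelah that
properness over semi diamonds is preserved in $({<}\lambda^+)$--support
iterations. The proof needs no induction on the length of the iteration, no
division into cases by cofinality, and no revised support conditions.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
For an uncountable cardinal $\lambda=\lambda^{<\lambda}$, Ros{\l}anowski and
Shelah \cite{RoSh:655} introduced the forcing notions {\em proper over
$D$--semi diamonds}. These are $\lambda$--complete and preserve $\lambda^+$,
and \cite[Theorem 2.7]{RoSh:655} says that their class is closed under
iterations with supports of size at most $\lambda$. Our aim is a simpler
proof of that theorem, with the original game and the original conclusion.

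The argument of \cite{RoSh:655} is an induction on the length of the
iteration. It uses a lemma for limit stages of cofinality below $\lambda$, a
calculus of ``RS--conditions'' (piecewise names for conditions), and a
fusion sequence of RS--conditions for the stages of larger cofinality. The
induction appears again in the treatment of fuzzy properness in
\cite[\S A.3]{RoSh:777}. The limit lemma and the RS--conditions appear again
in \cite{RoSh:1001}, whose authors describe their property as a
generalization and correction of the earlier one; see \cite{Ro26} for recent
applications. Eisworth \cite{Ei03} gave a simpler proof of a related
theorem, also by induction with cases according to cofinality. His class is
defined without a game, and he leaves open whether it is the same class.

We keep the outline of \cite{RoSh:655}. The generic condition is given
coordinatewise. At any moment of the game, fewer than $\lambda$ coordinates
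are governed by side plays, conducted in blocks, and the others by a
sequence prepared in advance. The names defined by cases in \ref{join} are
also adapted from that paper, and the use of diamonds in such fusions goes
back at least to Kanamori \cite{Ka80}. We make three changes.
\begin{itemize}
\item The prepared sequence consists of ordinary conditions, and on each
coordinate it tries to absorb {\em every\/} condition of the model. This
yields Claim \ref{bound}, which replaces both the limit lemma and the
RS--conditions.
\item No guess is discarded when the semi diamond is projected to a
coordinate. The projection is then a semi diamond in every generic
extension, so nothing has to be known about initial segments of the generic
condition. This removes the induction.
\item A side play starts only when its coordinate is first considered, and
it copies the opponent's moves unchanged. So it never has to catch up with
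the main play.
\end{itemize}

Section 1 recalls the definitions, Section 2 contains the proof, and Section
3 has some comments on it. No result of the papers above is used.

\begin{notation}
As in \cite{RoSh:655}, $p\leq q$ means that $q$ is stronger than $p$, and a
forcing notion $\bbP$ has a weakest condition $\emptyset_\bbP$. Increasing
sequences need not be strictly increasing, and ``bound'' means ``upper
bound''. We call $\bbP$ {\em $\lambda$--complete\/} if all increasing
sequences of length ${<}\lambda$ are bounded. Names carry a dot. We write
$D^+$ for the family of sets meeting every member of a filter $D$, and
$\triangle_{\beta<\lambda}B_\beta$ for $\{\delta<\lambda:(\forall\beta<
\delta)(\delta\in B_\beta)\}$.
\end{notation}

\begin{context}
\label{context}
\begin{enumerate}
\item[(a)] $\lambda=\lambda^{<\lambda}$ is uncountable, and $D$ is a normal
filter on $\lambda$ (so it is proper and contains all clubs).
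\item[(b)] A set $\cS\in D^+$ is {\em admissible\/} if it contains all
successor ordinals below $\lambda$, and its complement
$\cS'=\lambda\setminus\cS$ is unbounded and contains $0$.
\item[(c)] A model $N\prec(\cH(\chi),\in)$, where $\chi$ is a large regular
cardinal, is {\em suitable\/} if $|N|=\lambda$, $N^{<\lambda}\subseteq N$
and $\lambda,D\in N$. Note that then $\lambda\subseteq N$.
\end{enumerate}
\end{context}

We need two standard facts.

\begin{observation}
\label{standard}
Let $\bbP$ be $\lambda$--complete and let $G\subseteq\bbP$ be generic over
$\bV$.
\begin{enumerate}
\item Let $D^G$ be the normal filter generated by $D$ in $\bV[G]$. A set is
in $D^G$ if and only if it contains all nonzero points of $\triangle_{\beta
<\lambda}B_\beta$ for some sequence $\langle B_\beta:\beta<\lambda\rangle
\in\bV[G]$ of members of $D$. (Indeed, $\lambda$ such sequences can be
merged into one by a pairing function from $\bV$.) In $\bV[G]$, all our
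definitions refer to $D^G$.
\item If $N$ is suitable and $\bbP\in N$, then $N[G]$ is suitable in
$\bV[G]$, whether or not $G$ is generic over $N$. (For elementarity see
\cite[Ch.~III, \S2]{Sh:f}. For closure, a sequence of fewer than $\lambda$
names from $N$ lies in $\bV$, and hence in $N$.)
\end{enumerate}
\end{observation}

\section{The definitions}
The next two definitions are \cite[Definitions 1.1 and 1.3]{RoSh:655}.

\begin{definition}
\label{game}
Let $\cS$ be admissible, let $N$ be a suitable model containing $\cS$ and a
forcing notion $\bbP$, and let $h:\lambda\longrightarrow N$ have all of
$\bbP\cap N$ in its range.
\begin{enumerate}
\item A sequence $\bar F=\langle F_\delta:\delta\in\cS\rangle$ with
$F_\delta:\delta\longrightarrow\delta$ is a {\em semi diamond\/} if
$\{\delta\in\cS:h\circ F_\delta=\bar c\rest\delta\}\in D^+$ for each
increasing sequence $\bar c$ of length $\lambda$ in $\bbP\cap N$.
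\item A {\em candidate\/} over $\bar F$ is a sequence $\bar q=\langle
q_\delta:\delta\in\cS\rangle$ in $\bbP\cap N$ such that
\begin{enumerate}
\item[$(\alpha)$] for each open dense set $\cI\subseteq\bbP$ in $N$ there is
$C\in D$ with $q_\delta\in\cI$ for all $\delta\in\cS\cap C$;
\item[$(\beta)$] $q_\delta$ bounds $h\circ F_\delta$ whenever $\delta\in\cS$
is a limit and $h\circ F_\delta$ is an increasing sequence of conditions.
\end{enumerate}
\item For $r\in\bbP$, the game $\Game(r,N,h,\bbP,\bar F,\bar q)$ has moves
$(r^-_j,r_j,C_j)$ for $j<\lambda$. The {\em generic player\/} (she) makes
move $j$ if $j\in\cS$, and the {\em anti-generic player\/} (he) makes it if
$j\in\cS'$. A move is legal if
\[r^-_j\in\bbP\cap N,\quad r_j\in\bbP,\quad C_j\in D,\quad r^-_j\leq
r_j,\quad r\leq r_j,\]
and $r^-_k\leq r^-_j$ and $r_k\leq r_j$ for all $k<j$. She wins if neither
player ever lacks a legal move and
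\begin{enumerate}
\item[$(\circledast)$] $q_\delta\leq r_\delta$ for every limit $\delta\in
\cS\cap\bigcap_{j<\delta}C_j$ with $h\circ F_\delta=\langle
r^-_j:j<\delta\rangle$.
\end{enumerate}
If she has a winning strategy, then $r$ is {\em generic for $\bar q$ over
$\bar F$}.
\end{enumerate}
\end{definition}

\begin{definition}
\label{proper}
A forcing notion $\bbP$ is {\em proper over $D$--semi diamonds\/} if it is
$\lambda$--complete and there is a parameter $z$ with the following
property. Whenever $\chi$ is large enough, $\cS,N,h,\bar F,\bar q$ are as in
\ref{game} and $z\in N$, every $p\in\bbP\cap N$ has an extension which is
generic for $\bar q$ over $\bar F$.
\end{definition}

\begin{remark}
\begin{enumerate}
\item The parameter $z$ stands for the unspecified further members of $N$ in
the original definition. As usual, it also makes a distinguished well
ordering of $\cH(\chi)$ unnecessary.
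\item The original definition asks in addition for a diamond sequence on
each $\cS$. This demand does not mention $\bbP$, so it passes from the first
iterand to the limit. We do not use it.
\item Admissibility of $\cS$ is the standing assumption
\cite[Context 0.7]{RoSh:655}, and it cannot simply be omitted. If $\cS$
could be the set of limit ordinals, the anti-generic player would make the
first $\omega$ moves, and a choice of $q_\omega$ incompatible with $p$ would
rule out every nontrivial forcing notion.
\end{enumerate}
\end{remark}

\begin{proposition}
\label{single}
Suppose that $\bbP$ is $\lambda$--complete and $r$ is generic for $\bar q$
over $\bar F$. Let $X\subseteq\bbP\cap N$, $|X|<\lambda$, and let $t\geq r$
be a bound of $X$. \underline{Then} $X$ has a bound in $N$ which is
compatible with $t$.
\end{proposition}

\begin{proof}
Let $\cI$ consist of the conditions which, for each $x\in X$, are either
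above $x$ or incompatible with $x$. This set is open dense and belongs to
$N$. Take a play in which the generic player follows a winning strategy and
her opponent opens with $(\emptyset_\bbP,t,\lambda)$. As $\bar F$ is a semi
diamond, there is a limit $\delta\in\cS\cap\triangle_{j<\lambda}C_j$ with
$q_\delta\in\cI$ and $h\circ F_\delta=\langle r^-_j:j<\delta\rangle$. Then
$r_\delta$ is above both $q_\delta$ and $t$. Thus $q_\delta$ is compatible
with every member of $X$, and so it bounds $X$.
\end{proof}

\section{The preservation theorem}
We begin with one operation on conditions, which will produce all the
sequences that we need inside the model.

\begin{tcontext}
\label{tcon}
$\bar\bbQ=\langle\bbP_\xi,\dot\bbQ_\xi:\xi<\zeta^*\rangle$ is a
$({<}\lambda^+)$--support iteration of $\lambda$--complete forcing notions,
with limit $\bbP$. The model $N$ is suitable, $\bar\bbQ\in N$, and
$A=N\cap\zeta^*$. So $\Dom(x)\subseteq A$ for all $x\in\bbP\cap N$.

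For $x\in\bbP$ we read $x(\xi)$ as the weakest condition of $\dot\bbQ_\xi$
if $\xi\notin\Dom(x)$, and also wherever the name $x(\xi)$ fails to denote a
condition. A name which may serve as $x(\xi)$ is called a {\em
$\xi$--coordinate}. By elementarity, if $\xi\in A$ and
$G\subseteq\bbP_\xi$ is generic, then each member of $\dot\bbQ_\xi[G]\cap
N[G]$ is the value of a $\xi$--coordinate from $N$.
\end{tcontext}

\begin{definition}
\label{join}
\begin{enumerate}
\item For $x,y,t\in\bbP$, let $x\leq_t y$ mean that $t\rest\xi\forces
x(\xi)\leq y(\xi)$ for all $\xi<\zeta^*$. Define $x=_t y$ similarly.
\item Let $\bar s=\langle s_j:j<\alpha\rangle$ be a sequence in $\bbP$,
$\alpha<\lambda$, and let $y\in\bbP$. We let $\bar s\vee y$ be a condition
with domain $\Dom(y)\cup\bigcup_{j<\alpha}\Dom(s_j)$ whose value at $\xi$ is
forced, by the weakest condition of $\bbP_\xi$, to be given by the first
applicable clause below. Here $Z=\{s_j(\xi):j<\alpha\}$.
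\begin{enumerate}
\item[(i)] $y(\xi)$, if it bounds $Z$;
\item[(ii)] a bound of $Z\cup\{y(\xi)\}$, if there is one;
\item[(iii)] a bound of $Z$, if there is one;
\item[(iv)] the weakest condition.
\end{enumerate}
If $y$ and all $s_j$ are in $N$, we choose $\bar s\vee y$ in $N$.
\end{enumerate}
\end{definition}

The relation $\leq_t$ is transitive and persists when $t$ is strengthened.
Also, $x\leq t$ is the same as $x\leq_t t$, and $x\leq y\leq t$ implies
$x\leq_t y$.

\begin{proposition}
\label{basic}
\begin{enumerate}
\item If $\bar s$ is increasing, then $\bar s\vee y$ bounds it. Hence $\bbP$
and all the $\bbP_\xi$ are $\lambda$--complete.
\item If $s_j\leq_t y$ for all $j$, then $\bar s\vee y=_t y$. If moreover
$y\leq t$, then $\bar s\vee y\leq t$.
\item Let $t\in\bbP$, and let fewer than $\lambda$ pairs $(\xi,\dot b)$ be
given, where $\xi\in A$ and $t\rest\xi$ forces either ``$\dot b\in D$'' or
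``$\dot b\in\dot\bbQ_\xi\cap N[\dot G_\xi]$''. \underline{Then} there is
$t'\geq t$ such that, for each pair, $t'\rest\xi$ forces $\dot b$ to equal a
specific member of $D$ or, respectively, a specific $\xi$--coordinate from
$N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)\quad Put $s=\bar s\vee y$. If $s\rest\xi$ is above all $s_j\rest\xi$,
then it forces that $Z$ is a chain of length ${<}\lambda$, and therefore
that $s(\xi)$ bounds $Z$. So $s\rest\xi$ is above all $s_j\rest\xi$ for
every $\xi\leq\zeta^*$.

\noindent (2)\quad The condition $t\rest\xi$ forces that clause (i) applies.

\noindent (3)\quad For a single pair, strengthen $t\rest\xi$ and keep the
rest of $t$. Treat the pairs one by one, using (1) at limit steps.
\end{proof}

\begin{theorem}[{Ros{\l}anowski and Shelah \cite[Theorem 2.7]{RoSh:655}}]
\label{main}
Let $\bar\bbQ=\langle\bbP_\xi,\dot\bbQ_\xi:\xi<\zeta^*\rangle$ be a
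$({<}\lambda^+)$--support iteration in which every $\dot\bbQ_\xi$ is forced
to be proper over $D$--semi diamonds. \underline{Then} its limit $\bbP$ is
proper over $D$--semi diamonds.
\end{theorem}

\begin{proof}
By \ref{basic}(1), $\bbP$ is $\lambda$--complete. Let $z$ consist of
$\bar\bbQ$ and a sequence of names for the parameters of the iterands, and
let $\chi$ be large enough for all the iterands. Suppose that $\cS,N,h,\bar
F,\bar q$ are as in \ref{game}, $z\in N$ and $p\in\bbP\cap N$. We write
$h\circ F_\delta=\langle a^\delta_j:j<\delta\rangle$. Fix a one-to-one map
$\xi\mapsto\gamma_\xi$ from $A=N\cap\zeta^*$ into $\cS'$. The side play on
coordinate $\xi$ will start at time $\gamma_\xi$.

List $\bbP\cap N$, with repetitions, as $\langle x_i:i<\lambda\rangle$, so
that $x_0=p$ and $x_\delta=q_\delta$ for all limit $\delta\in\cS$. (The
successor indices leave room for all the other conditions.) Define
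\[p_i=\langle p_j:j<i\rangle\vee x_i\in\bbP\cap N\qquad\mbox{for }
i<\lambda.\]
By \ref{join}(2) and induction on $i$, for every $\xi$ the weakest condition
of $\bbP_\xi$ forces the following.
\begin{enumerate}
\item[$(\boxplus)$] The sequence $\langle p_i(\xi):i<\lambda\rangle$ is
increasing and starts with $p(\xi)$. If $\{p_j(\xi):j<i\}\cup\{x_i(\xi)\}$
is bounded, then $x_i(\xi)\leq p_i(\xi)$.
\end{enumerate}

When working in an extension by $\bbP_\xi$, we identify $\bbP_\xi$--names
such as $x(\xi)$ with their values.

\begin{claim}
\label{coord}
Let $\xi\in A$ and $\gamma=\gamma_\xi$. Let $G\subseteq\bbP_\xi$ be any
filter generic over $\bV$, and put $\bbQ=\dot\bbQ_\xi[G]$. \underline{Then}
in $\bV[G]$ there are $u\geq p_\gamma(\xi)$ and $\sigma$ as follows.
Consider plays $\langle(u^-_j,u_j,E_j):\gamma\leq j<\lambda\rangle$ obeying
the rules of \ref{game}(3) for $u,N[G],\bbQ,D^G$ in place of $r,N,\bbP,D$,
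where the generic player moves at $j\in\cS$. The object $\sigma$ is a
strategy for her, and:
\begin{enumerate}
\item[(a)] While she follows $\sigma$, neither player lacks a legal move.
\item[(b)] If she has followed $\sigma$ up to and including a limit move
$\delta\in\cS$, then $q_\delta(\xi)\leq u_\delta$, provided that
$\gamma+\delta=\delta$, $q_\delta\rest\xi\in G$, $h\circ F_\delta$ is an
increasing sequence in $\bbP$, and
\[\delta\in E_j\ \mbox{ and }\ u^-_j=a^\delta_j(\xi)\quad\mbox{ for all }
j\in[\gamma,\delta).\]
\item[(c)] If $v\geq u$ bounds a set $X\subseteq\bbQ\cap N[G]$ of size
${<}\lambda$, then $X$ has a bound in $N[G]$ compatible with $v$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the Claim]
Put $\cT=\{\alpha<\lambda:\gamma+\alpha\in\cS\}\in N$. This set contains all
successors, omits $0$, and agrees with $\cS$ on the final segment
$L=\{\delta<\lambda:\gamma+\delta=\delta\}$. Let $h'(\beta)=h(\beta)(\xi)$
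if $h(\beta)\in\bbP$, and $h'(\beta)=\emptyset_\bbQ$ otherwise. Then $h'$
maps $\lambda$ onto $\bbQ\cap N[G]$. For $\delta\in\cT\cap L$ and
$\alpha<\delta$ let $F'_\delta(\alpha)=F_\delta(\gamma+\alpha)$. For the
other $\delta\in\cT$ let $F'_\delta$ be constantly $0$.
\smallskip

{\em $\bar F'$ is a semi diamond for $N[G],h',\bbQ$.} We argue by density in
$\bV$. Suppose $y\in\bbP_\xi$ forces that $\langle\dot b_\alpha:\alpha<
\lambda\rangle$ is increasing in $\dot\bbQ_\xi\cap N[\dot G_\xi]$ and that
$\dot B_\alpha\in D$ for $\alpha<\lambda$. Choose an increasing sequence
$\langle y_\alpha:\alpha<\lambda\rangle$ in $\bbP_\xi$ above $y$, sets
$B_\alpha\in D$ and conditions $e_\alpha\in\bbP\cap N$ such that
\[y_\alpha\forces\mbox{`` }\dot B_\alpha=B_\alpha\ \mbox{ and }\ \dot
b_\alpha=e_\alpha(\xi)\mbox{ ''.}\]
Let $c_j=\emptyset_\bbP$ for $j<\gamma$, and $c_{\gamma+\alpha}=\langle
c_j:j<\gamma+\alpha\rangle\vee e_\alpha$. The sequence $\bar c$ is
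increasing in $\bbP\cap N$. By induction on $\alpha$, clause (i) of
\ref{join}(2) gives $y_\alpha\forces c_{\gamma+\alpha}(\xi)=\dot b_\alpha$.
Pick $\delta\in\cS\cap L\cap\triangle_{\alpha<\lambda}B_\alpha$ with $h\circ
F_\delta=\bar c\rest\delta$. Then $y_\delta$ forces that $\delta\in\cT\cap
\triangle_{\alpha<\lambda}\dot B_\alpha$ and $h'\circ F'_\delta=\langle\dot
b_\alpha:\alpha<\delta\rangle$. By \ref{standard}(1), this is what we need.
In particular $\cT$ is $D^G$--positive, so it is admissible in $\bV[G]$.
\smallskip

{\em A candidate over $\bar F'$.} Call a limit $\delta\in\cT\cap L$ {\em
live\/} if $h\circ F_\delta$ is an increasing sequence in $\bbP$ and
$q_\delta\rest\xi\in G$. For live $\delta$ let $q'_\delta=q_\delta(\xi)$;
this bounds $h'\circ F'_\delta$. Enumerate in type $\lambda$ the open dense
subsets of $\bbQ$ lying in $N[G]$. For every other $\delta\in\cT$ choose
$q'_\delta\in N[G]$ in the first $\delta$ of these sets, and above $h'\circ
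F'_\delta$ if that sequence is increasing. This is possible because $\bbQ$
is $\lambda$--complete and $N[G]$ is suitable. Clause $(\beta)$ holds, and
$(\alpha)$ needs checking only at live $\delta$. An open dense set
$\cI\in N[G]$ has a name $\dot\cI\in N$ which is forced to be open dense.
The set $\{x\in\bbP:x\rest\xi\forces x(\xi)\in\dot\cI\}\in N$ is open dense
in $\bbP$, so it contains $q_\delta$ for $D$--almost all $\delta\in\cS$. If
such a $\delta$ is live, then $q'_\delta\in\cI$.
\smallskip

As $\bbQ$ is proper over $D^G$--semi diamonds, some $u\geq p_\gamma(\xi)$ is
generic for $\bar q'$ over $\bar F'$. Take a winning strategy, and obtain
$\sigma$ from it by renumbering move $\alpha$ as $\gamma+\alpha$. Then (a)
holds, so every partial play following $\sigma$ can be completed. Now (b) is
an instance of $(\circledast)$, and (c) is Proposition \ref{single}.
\end{proof}

Let $r\in\bbP$ have domain $A$, where for each $\xi\in A$ the weakest
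condition of $\bbP_\xi$ forces that $r(\xi)$ and $\dot\sigma_\xi$ are as $u$
and $\sigma$ in \ref{coord}. Thus
\begin{enumerate}
\item[$(\boxtimes)$] $\forces_{\bbP_\xi}p_i(\xi)\leq r(\xi)$ whenever
$\xi\in A$ and $i\leq\gamma_\xi$.
\end{enumerate}
In particular $p\leq r$. We will show that $r$ is generic for $\bar q$ over
$\bar F$.

\begin{claim}
\label{bound}
Let $t\geq r$ be a bound of a set $X\subseteq\bbP\cap N$ of size
${<}\lambda$. \underline{Then} there are $t'\geq t$ and $y\in\bbP\cap N$
such that $y\leq t'$ and $x\leq_{t'}y$ for all $x\in X$.
\end{claim}

\begin{proof}[Proof of the Claim]
Choose $i<\lambda$ with $X\subseteq\{x_k:k<i\}$, and put $w=\{\xi\in A:
\gamma_\xi<i\}$. So $|w|<\lambda$.

Let $\xi\in A\setminus w$, $k<i$ and $x_k\in X$. By $(\boxtimes)$,
$t\rest\xi$ forces that $t(\xi)$ bounds $\{p_j(\xi):j\leq i\}\cup\{x_k(\xi)
\}$. So by $(\boxplus)$ it forces
\[x_k(\xi)\leq p_k(\xi)\leq p_i(\xi)\leq t(\xi).\]
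Thus $p_i$ is as required outside $w$.

For $\xi\in w$, \ref{coord}(c) provides names $\dot y_\xi,\dot v_\xi$ such
that $t\rest\xi$ forces: $\dot y_\xi\in N[\dot G_\xi]$ bounds $\{x(\xi):x\in
X\}$, and $\dot v_\xi$ is above $\dot y_\xi$ and $t(\xi)$. Replace $t(\xi)$
by $\dot v_\xi$ for all $\xi\in w$. By \ref{basic}(3), extend the result to
$t'$ so that for $\xi\in w$ we have $t'\rest\xi\forces\dot y_\xi=\tau_\xi$,
with a $\xi$--coordinate $\tau_\xi\in N$. Let $y$ be $p_i$ with its values
at $\xi\in w$ replaced by $\tau_\xi$. Since $|w|<\lambda$, we have $y\in N$.
\end{proof}

\begin{mclaim}
\label{win}
The generic player has a winning strategy in the game
$\Game(r,N,h,\bbP,\bar F,\bar q)$.
\end{mclaim}

\begin{proof}[Proof of the Claim]
A legal move exists at every stage $j$. Indeed, apply \ref{bound} to
$X=\{r^-_k:k<j\}$ and a bound $t$ of $r$ and the earlier $r_k$. By
\ref{basic}(1,2), the triple $(\langle r^-_k:k<j\rangle\vee y,\,t',\,
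\lambda)$ is legal. So we only have to secure $(\circledast)$.
\medskip

\noindent{\sc The side plays.}\quad For each $\xi\in A$ the generic player
keeps $\bbP_\xi$--names $(\dot u^-_{j,\xi},\dot u_{j,\xi},\dot E_{j,\xi})$,
$\gamma_\xi\leq j<\lambda$, for a play as in \ref{coord}. For $j\in\cS'$
this triple is the copy $(r^-_j(\xi),r_j(\xi),\lambda)$ of her opponent's
move. For $j\in\cS$ it names the answer of $\dot\sigma_\xi$, or
$(\emptyset,\emptyset,\lambda)$ if the side play has become illegal. With
each $\dot E_{j,\xi}$ she fixes, by \ref{standard}(1), names $\dot
B_{j,\xi,\beta}$ for members of $D$ such that
\[\forces_{\bbP_\xi}\ \triangle_{\beta<\lambda}\dot B_{j,\xi,\beta}
\setminus\{0\}\subseteq\dot E_{j,\xi}.\]
She will maintain the following.
\begin{enumerate}
\item[$(*)_j$] If $\gamma_\xi\leq j$, then $r_j\rest\xi$ forces that the
side play on $\xi$ is legal up to and including move $j$, and that $\dot
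u^-_{j,\xi}=r^-_j(\xi)$ and $\dot u_{j,\xi}\leq r_j(\xi)$.
\end{enumerate}
For $j\in\cS'$ this is automatic. Indeed, $r_j\rest\xi$ forces
$r(\xi),r^-_j(\xi)\leq r_j(\xi)$, and by $(*)_k$ it forces $\dot u^-_{k,\xi}
\leq r^-_j(\xi)$ and $\dot u_{k,\xi}\leq r_j(\xi)$ for $\gamma_\xi\leq k<j$.
\medskip

\noindent{\sc The strategy.}\quad Let $C^*$ be the club of those limit
points $\delta$ of $\cS'$ which satisfy $\gamma+\delta=\delta$ for all
$\gamma<\delta$. For $i$ in the closure of $\cS'$ let $i^+=\min(\cS'
\setminus(i+1))$. We call the interval $[i,i^+)$ {\em round $i$}. The rounds
partition $\lambda$. All moves of round $i$ are hers, except for move $i$
when $i\in\cS'$. She plans her moves $j\in J=[i,i^+)\cap\cS$ all at once;
note that $i+1\in J$. Call the moves before $\min(J)$ {\em old}, and let
$w=\{\xi\in A:\gamma_\xi\leq i\}$. For $\xi\in w$, the old moves already
determine the side play on $\xi$ below $i^+$.
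\smallskip

{\em Step 1.} She finds a bound $t$ of the old $r_j$ such that
\[t\rest\xi\forces\dot u_{j,\xi}\leq t(\xi)\qquad\mbox{for }\xi\in w\mbox{
and }\gamma_\xi\leq j<i^+.\]
Its domain is the union of the domains of the old $r_j$, and its values are
chosen in increasing order of $\xi$. Suppose $t\rest\xi$ is above all old
$r_j\rest\xi$. If $\xi\notin w$, let $t(\xi)$ name a bound of the chain of
old $r_j(\xi)$. If $\xi\in w$, then by $(*)$ and \ref{coord}(a), $t\rest\xi$
forces that the side play is legal below $i^+$. Let $t(\xi)$ name a bound of
the chain $\langle\dot u_{j,\xi}:\gamma_\xi\leq j<i^+\rangle$. It also
bounds each old $r_j(\xi)$: there is an old $k\in\cS'$ with $k\geq
j,\gamma_\xi$, and $r_k(\xi)=\dot u_{k,\xi}$.
\smallskip

{\em Step 2.} Using \ref{basic}(3), she strengthens $t$ so that for all
$\xi\in w$:
\begin{itemize}
\item $t\rest\xi\forces\dot u^-_{j,\xi}=\tau_{j,\xi}$ for $j\in J$, where
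$\tau_{j,\xi}\in N$ is a $\xi$--coordinate;
\item $t\rest\xi$ decides $\dot B_{j,\xi,\beta}$ for $\gamma_\xi\leq j<i^+$
and $\beta<i^+$.
\end{itemize}
Let $C\in D$ be the intersection of $C^*$ with all the sets so decided.
\smallskip

{\em Step 3.} Let $p'=p_i\rest(\zeta^*\setminus w)$. Then $p'\in\bbP\cap N$,
and $p'\leq r$ by $(\boxtimes)$. Using \ref{bound}, she strengthens $t$
again and gets $y\in\bbP\cap N$ such that $y\leq t$, $p'\leq_t y$, and
$r^-_k\leq_t y$ for all old $k$. For $j\in J$ let $y_j\in\bbP\cap N$ be $y$
with its values at $\xi\in w$ replaced by $\tau_{j,\xi}$. For $j\in J$ she
plays
\[r^-_j=\langle r^-_k:k<j\rangle\vee y_j,\qquad r_j=t,\qquad C_j=C.\]

To see that these moves are legal, observe that the old $r^-_k$ followed by
the $y_j$ form a $\leq_t$--increasing sequence, and that $y_j\leq t$. Outside
$w$ this holds by the choice of $y$. For $\xi\in w$ it holds by Step 1 and
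$(*)$, since $t\rest\xi$ forces that, from index $\gamma_\xi$ on, the values
of this sequence at $\xi$ are the first components of the side play. So by
induction on $j\in J$, \ref{basic}(1,2) shows that $r^-_j$ bounds the
earlier $r^-_k$, that $r^-_j=_t y_j$, and that $r^-_j\leq t$. Thus the move
is legal and $(*)_j$ holds. Moreover,
\begin{enumerate}
\item[$(**)_i$] if $\gamma_\xi>i$, then $r_{i+1}\rest\xi\forces p_i(\xi)\leq
r^-_{i+1}(\xi)$.
\end{enumerate}
\medskip

\noindent{\sc The strategy wins.}\quad Suppose that $\delta\in\cS\cap
\bigcap_{j<\delta}C_j$ is a limit ordinal and $h\circ F_\delta=\langle
r^-_j:j<\delta\rangle$. Then $\delta\in C_1\subseteq C^*$, and $q_\delta$
bounds $\langle r^-_j:j<\delta\rangle$. We check $q_\delta\leq r_\delta$
coordinate by coordinate. Let $\xi\in A$ and assume $q_\delta\rest\xi\leq
r_\delta\rest\xi$. Work in $\bV[G]$, where $G\subseteq\bbP_\xi$ is generic
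and contains $r_\delta\rest\xi$, hence also $q_\delta\rest\xi$. We must show
$q_\delta(\xi)\leq r_\delta(\xi)$. Note that $\gamma_\xi\neq\delta$, as
$\delta\in\cS$.
\smallskip

\noindent{\sc Case 1:}\quad $\gamma_\xi<\delta$.\\
By $(*)$, the side play on $\xi$ is legal through move $\delta$, and $\dot
u^-_{j,\xi}=r^-_j(\xi)=a^\delta_j(\xi)$ for $\gamma_\xi\leq j<\delta$. Given
such a $j$ and $\beta<\delta$, pick $i\in\cS'\cap\delta$ above $j$ and
$\beta$. Step 2 of round $i$ gives $\delta\in C_{i+1}\subseteq\dot
B_{j,\xi,\beta}$. Hence $\delta\in\dot E_{j,\xi}$. So \ref{coord}(b)
applies, and $q_\delta(\xi)\leq\dot u_{\delta,\xi}\leq r_\delta(\xi)$.
\smallskip

\noindent{\sc Case 2:}\quad $\gamma_\xi>\delta$.\\
For $i\in\cS'\cap\delta$, $(**)_i$ gives $p_i(\xi)\leq r^-_{i+1}(\xi)\leq
q_\delta(\xi)$. These $i$ are cofinal in $\delta$, so $x_\delta(\xi)=
q_\delta(\xi)$ bounds $\{p_k(\xi):k<\delta\}$. By $(\boxplus)$ and
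$(\boxtimes)$,
\[q_\delta(\xi)\leq p_\delta(\xi)\leq r(\xi)\leq r_\delta(\xi).\]

Since $\Dom(q_\delta)\subseteq A$, this proves $(\circledast)$.
\end{proof}

Thus $r\geq p$ is generic for $\bar q$ over $\bar F$, as required.
\end{proof}

\section{Discussion}

\subsection{How much of the hypothesis is used?}
To get generic conditions for a given admissible $\cS$, we applied the
properness of the iterands only to the sets $\{\alpha:\gamma+\alpha\in\cS\}$
with $\gamma\in\cS'$. These lie in the ground model and agree with $\cS$ on
a final segment. The proof in \cite{RoSh:655} applies it to subsets of $\cS$
which depend on the generic filter and on the candidate.

\subsection{Why shift the side plays?}
Condition $(\circledast)$ gives information only when the {\em whole\/}
sequence of first components has been guessed. A side play which first has
to catch up, or which strengthens the opponent's first component before
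copying it, need not be guessed when the main play is. Starting at time
$\gamma_\xi$, and using $y$ in Step 3 only outside $w$, gives the exact
equality in $(*)_j$. This is why we can work with the game of
\cite{RoSh:655} unchanged. Games starting at a late index are used for
another purpose in \cite[\S A.2]{RoSh:777}, and bounded modifications of
$\cS$ occur in the setting of \cite{RoSh:1001}; see \cite[\S2]{Ro26}.

\subsection{Strategic completeness}
The sequence $\langle p_i:i<\lambda\rangle$ and the projection of the semi
diamond both rely on every short chain in an iterand having a bound. We make
no claim about the theorems of \cite{RoSh:777,RoSh:1001}, which concern
other classes of forcing notions and, in the case of \cite{RoSh:1001},
assume only strategic completeness.

\begin{thebibliography}{9}

\bibitem{Ei03}
T. Eisworth, {\em On iterated forcing for successors of regular cardinals},
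Fund. Math. {\bf 179} (2003), 249--266; arXiv:math/0210162.

\bibitem{Ka80}
A. Kanamori, {\em Perfect-set forcing for uncountable cardinals}, Ann. Math.
Logic {\bf 19} (1980), 97--114.

\bibitem{Ro26}
A. Ros{\l}anowski, {\em A case for clubs}, preprint, 2026; arXiv:2607.23923.

\bibitem{RoSh:655}
A. Ros{\l}anowski and S. Shelah, {\em Iteration of $\lambda$-complete
forcing notions not collapsing $\lambda^+$}, Int. J. Math. Math. Sci. {\bf
28} (2001), 63--82. We follow the numbering of arXiv:math/9906024.

\bibitem{RoSh:777}
A. Ros{\l}anowski and S. Shelah, {\em Sheva--Sheva--Sheva: large creatures},
Israel J. Math. {\bf 159} (2007), 109--174; arXiv:math/0210205.

\bibitem{RoSh:1001}
A. Ros{\l}anowski and S. Shelah, {\em The last forcing standing with
diamonds}, Fund. Math. {\bf 246} (2019), 109--159; arXiv:1406.4217.

\bibitem{Sh:f}
S. Shelah, {\em Proper and Improper Forcing}, 2nd ed., Springer, 1998.

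\end{thebibliography}

\end{document}
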